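\documentclass[prd,eqsecnum,twocolumn,amsfonts,amssymb,amsmath]{revtex4}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\begin{document}

\title{Complete Sets of Gauge-Invariant Quantities for Gauge Fields in Chromodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We prove that the action density alone determines a generic solution of the classical SU($N$) Yang-Mills equations, up to gauge transformations and charge conjugation. For fields subject to no field equation and $N\ge3$, we construct $3N^2-2$ polynomial scalars in the field strength (25 for color SU(3)) that determine a generic potential up to gauge. This number is within one of the minimum. We also show that for SU(2) no set of such scalars suffices without the field equations.

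\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Classical color fields enter quantum chromodynamics in several ways. They model flux tubes and the early stage of heavy ion collisions, and they are the backgrounds in which quarks and gluons are produced by the Schwinger mechanism \cite{schwinger,pairs}. A prediction made in such a background can depend only on gauge-invariant data, so it is natural to ask how many invariants must be known before the background itself is fixed. In this paper we answer that question for generic spacetime-dependent SU($N$) fields in Minkowski space. The answer is exact for solutions of the field equations, and it is correct to within one invariant for arbitrary fields.

Let $\fg=su(N)$ and $n=N^2-1$. We use the matrix potential $A_\mu=-igT^aA^a_\mu$, with $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$, $D_\mu=\partial_\mu+[A_\mu,\,\cdot\,]$, and $\langle u,v\rangle=-2\Tr(uv)$. A {\it local invariant} is a polynomial in traces of products of components of $F$ and of its covariant derivatives. Its Lorentz indices need not be contracted. It is {\it even} if it is unchanged by charge conjugation, $A_\mu\to-A_\mu^T$. A {\it scalar} is a real polynomial in $F$ alone that is invariant under gauge and proper Lorentz transformations. The simplest scalar is the action density, which we normalize as
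\beq
\cL=\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle
=\frac{g^2}{2}\sum_a\big(|{\bf B}^a|^2-|{\bf E}^a|^2\big) \ .
\label{lag}
\eeq

Nayak and Shrock \cite{ns} proposed to characterize a general SU(3) field strength by the four quantities
\beq
C_{k1}=\sum_a(\lambda^a_k)^2 \ , \quad
C_{k2}=\Big[\sum_{a,b,c}d_{abc}\lambda^a_k\lambda^b_k\lambda^c_k\Big]^2 ,
\label{nsq}
\eeq
where $\pm\lambda^a_1$ and $\pm\lambda^a_2$ are the real and the imaginary eigenvalues of the $4\times4$ matrix $F^a$. We show below that $C_{11}$ and $C_{21}$ are not separately gauge invariant, although their sum, $-2\cL/g^2$, is. Earlier, Roskies \cite{roskies} had found the nine independent scalars for SU(2). His counting argument gives at least $5N^2-11$ for SU($N$) \cite{gs}. Related classifications and finiteness results are in Refs. \cite{at,cmr}.

These works concern the field at one point. Even if every scalar is known at every point, two obstacles stand between the scalars and the potential. The scalars cannot detect a Lorentz rotation of $F(x)$ that varies with $x$, and $F$ does not always determine $A$ \cite{wy}. The second obstacle is known to be absent for generic fields \cite{halpern,ms}. Reformulations of the theory in local gauge-invariant variables, such as that of Ref. \cite{ganor}, avoid the first by keeping tensor variables. General theorems on differential fields \cite{kolchin} and differential invariants \cite{kl} provide finite generating sets, and for surfaces a single generator can suffice \cite{ho}. They do not say that undifferentiated scalars, or any prescribed invariant, will serve. For instantons, the map from a solution to its density has been studied through the information metric \cite{gm}.

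We say that scalars $I_j$ {\it reconstruct} a local invariant $P$ on a class of fields if every field of the class obeys
\beq
Q_0[I]\,P=Q_1[I] \ .
\label{rec}
\eeq
Here $Q_0$ and $Q_1$ are fixed polynomials in the $I_j$ and their partial derivatives, and $Q_0[I]$ does not vanish identically on the class. Our results are the following.

(1) {\it For every $N\ge2$, on solutions of $D^\mu F_{\mu\nu}=0$, the single scalar $\cL$ reconstructs every even local invariant. If $A$ is a generic smooth solution, any smooth solution with the same $\cL(x)$ is a gauge transform of $A$ or of its charge conjugate.}

(2) {\it For $N\ge3$, on arbitrary fields, there are $3N^2-2$ scalars that reconstruct every local invariant. They determine a generic smooth potential up to a gauge transformation. Fewer than $3N^2-3$ scalars cannot reconstruct every local invariant, and for $N=2$ no set of scalars can.}

The meaning of ``generic'' is given at the end of Sec. \ref{gen}. To our knowledge neither result has been obtained before.

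\section{Generalities on Quantities Characterizing a Gauge Field}
\label{gen}

We first examine eq. (\ref{nsq}). Take ${\bf E}^1=\hat x$ and ${\bf B}^2=\hat y$, with all other components zero. Then $C_{11}=1$ and $C_{21}=-1$. After the gauge rotation $\exp(i\pi T^3/4)$, every color component has $|{\bf E}^a|=|{\bf B}^a|$ and ${\bf E}^a\cdot{\bf B}^a=0$, so all $\lambda^a_k$ vanish. The reason for the change is that the matrices $F^a$ cannot in general be diagonalized together. This does not affect the rates of Ref. \cite{pairs}, where they can.

We will need a set of scalars that does characterize $F$ at a point for $N\ge3$. One can be built by the classical methods for invariants of vectors and matrices \cite{weyl,procesi}. Let $V$ be the $6n$-dimensional space of complex field strengths. The matrix-valued vectors ${\bf Z}_\pm={\bf E}\pm i{\bf B}$ are independent coordinates on $V$. The complexified symmetry group is
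\beq
H={\rm PGL}(N,\CC)\times{\rm SO}(3,\CC)\times{\rm SO}(3,\CC) \ ,
\eeq
whose last two factors rotate ${\bf Z}_+$ and ${\bf Z}_-$. For $0\le p,q,r<N$ put
\begin{gather}
X={\bf Z}_+\cdot{\bf Z}_+ \ , \qquad Y={\bf Z}_-\cdot{\bf Z}_- \ , \notag\\
{\bf z}^\pm_{pq}=\Tr(X^pYX^q{\bf Z}_\pm) \ .
\end{gather}
Consider the traces
\beq
\Tr X^{p+1} , \quad \Tr(X^pY) , \quad \Tr(X^pYX^qYX^rY) ,
\label{traces}
\eeq
together with all dot products and triple products of vectors ${\bf z}^\pm_{pq}$ of equal sign. Their real and imaginary parts, as polynomials in $E^a_i$ and $B^a_i$, are scalars, which we denote by $J_1,\dots,J_s$. We choose the $T^a$ with algebraic entries, so that the $J_k$ have algebraic coefficients.

Call $F\in V$ {\it regular} if $X$ has distinct eigenvalues, no entry of $Y$ vanishes in an eigenbasis of $X$, and the six components of $F$ are linearly independent. Regular points form a nonempty Zariski-open set. To meet the first two conditions, take ${\bf Z}_+=(Z,0,0)$ with $Z={\rm diag}(1,\dots,N-1,-N(N-1)/2)$, and let ${\bf Z}_-$ be a general conjugate of it. The third condition is also open and nonempty.

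For regular $F$ and any $F'\in V$,
\beq
J(F')=J(F) \iff F'\in H\cdot F \ .
\label{sep}
\eeq
Indeed, the first traces in eq. (\ref{traces}) fix the spectrum of $X$. In its eigenbasis, inversion of the Vandermonde matrix gives all $Y_{jj}$ and all $Y_{jk}Y_{kl}Y_{lj}$. A diagonal conjugation sets $Y_{1k}=1$ for $k>1$, and then all of $Y$ is fixed. The ${\bf z}^+_{pq}$ are invertible linear combinations of the vectors $Y_{jk}({\bf Z}_+)_{kj}$. They therefore span $\CC^3$, and their products fix them, and ${\bf Z}_+$, up to SO$(3,\CC)$. The same holds for ${\bf Z}_-$.

Only multiples of the identity commute with both $X$ and $Y$, so a regular $F$ has trivial stabilizer. If $F$ and $F'$ are real, the element of $H$ relating them is unique, and hence real. Let $O_F$ be the tangent space to the orbit. By eq. (\ref{sep}) and generic smoothness,
\beq
\ker dJ|_F=O_F \ , \qquad \dim O_F=n+6 \ ,
\label{ker}
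\eeq
on a nonempty Zariski-open set. Thus exactly $5n-6$ of the $J_k$ are independent, which is 34 for SU(3).

We next show that eq. (\ref{rec}) implies the uniqueness statements in results (1) and (2). Suppose that the $I_j$ reconstruct all local invariants, or all even ones. Let $\Gamma$ be the compact group of automorphisms of $\fg$ generated by SU($N$) conjugations and, in the even case, by $u\to-u^T$. The $\Gamma$-invariant polynomials in $(F_{\mu\nu},D_\rho F_{\mu\nu})$ are local invariants \cite{procesi}. They are finitely generated and separate the orbits of $\Gamma$. Let $\Delta[I]$ be the product of the $Q_0$ belonging to a set of generators.

We call a smooth field $A$ on a connected, simply connected open set $\Omega$ {\it generic} if $\Delta[I]\ne0$ on a dense subset of $\Omega$ and the $F_{\mu\nu}(x)$ generate $\fg$ at each point. Both conditions hold near any point at which the Taylor coefficients of $A$, up to a fixed order, avoid a fixed proper algebraic subset.

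Let $A$ be generic, and let $A'$ be any smooth field of the same class with the same $I_j(x)$. The generators agree for $A$ and $A'$ where $\Delta\ne0$, and by continuity everywhere. Hence some $M(x)\in\Gamma$ carries $(F,DF)$ to $(F',D'F')$. Locally, iterated commutators of the $F_{\mu\nu}$ give a basis of $\fg$, and $M$ sends it to the same commutators of the $F'_{\mu\nu}$. So $M$ is unique and smooth. After charge conjugation if necessary, it lifts to an SU($N$)-valued function on $\Omega$. This gauge transformation gives $F'=F$ and $D'F=DF$. Then $A'_\rho-A_\rho$ commutes with all $F_{\mu\nu}$, so $A'=A$.

\section{Reconstruction from Invariants: General Method for SU($N$)}
\label{method}

Since eq. (\ref{rec}) is algebraic, we may work with potentials that are formal power series in $x$ with complex coefficients. From now on $\fg$ is complexified when appropriate. For arbitrary fields, the Taylor coefficients of $A$ are free coordinates.

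For solutions, write $F_{AA'BB'}=\Phi_{AB}\epsilon_{A'B'}+\tilde\Phi_{A'B'}\epsilon_{AB}$. For a constant null vector $\xi^{AA'}=o^A\tilde o^{A'}$, define
\begin{align}
\phi_j^+&=(\xi\cdot D)^j\,\Phi_{AB}\,o^Ao^B \ , \notag\\
\phi_j^-&=(\xi\cdot D)^j\,\tilde\Phi_{A'B'}\,\tilde o^{A'}\tilde o^{B'} \ .
\label{phi}
\end{align}
The column $\phi_j=(\phi_j^+,\phi_j^-)$ has $2n$ entries. As a polynomial in $(o,\tilde o)$ it has $2n(j+1)(j+3)$ coefficients.

We use the fact that these form an exact set of fields in the sense of Penrose \cite{pr}, as proved in Propositions 2.7--2.10 of Ref. \cite{torre}. The statement has two parts. In the gauge $x\cdot A=0$, formal solutions correspond one-to-one to arbitrary values at $x=0$ of the coefficients of all the $\phi_j$. In any gauge, the field equations and their derivatives reduce each $l$th covariant derivative of $F$ algebraically to a polynomial in the coefficients of $\phi_0,\dots,\phi_l$. These coefficients are our free coordinates for solutions.

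Nothing is lost by using formal series. A real formal solution agrees, up to gauge and to any given order, with an analytic one. To see this, go to the temporal gauge, truncate the initial data, restore Gauss's law by solving it as an equation in $x^3$ for $E_3$, and apply the Cauchy-Kovalevskaya theorem. Hence a local invariant vanishes on all smooth real fields of either class only if it is the zero polynomial in the coordinates. In particular, $\Delta[I]\not\equiv0$.

Let $K_0\subset\CC$ be the subfield generated by the algebraic numbers $\Qb$ and the coefficients of the $I_j$. Call a formal potential {\it very general} if its coordinates are algebraically independent over $K_0$. The local invariants, and also the even ones, are spanned by those with algebraic coefficients, so it is enough to treat these. Our method rests on two observations.

(a) {\it If $P(0)$ is the same for any two very general potentials with the same series $I_j(x)$, then the $I_j$ reconstruct $P$.}

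To prove this, fix a very general $A$. Let $K\subset\CC$ be generated over $K_0$ by the Taylor coefficients of its $I_j$. An automorphism of $\CC$ that fixes $K$ sends $A$ to a very general potential with the same $I_j$, so it fixes $P(0)$. The only numbers fixed by all such automorphisms are those of $K$. Thus eq. (\ref{rec}) holds for $A$ at $x=0$, with coefficients in $K_0$ and with $Q_0\ne0$. By algebraic independence it is a polynomial identity in the coordinates. It therefore holds for every field of the class and at every $x$.

(b) {\it Suppose that finitely many quantities $y_\kappa$, each a constant-coefficient derivative of some $I_j$, are algebraically dependent over $K_0$. Then}
\beq
\sum_\kappa b_\kappa[I]\,\delta y_\kappa=0
\label{lin}
\eeq
{\it for every first-order variation within the class, where the polynomials $b_\kappa[I]$ do not all vanish identically.}

For the proof, take a relation $R(y)=0$ of least degree and put $b_\kappa=\partial R/\partial y_\kappa$. Minimality shows that some $b_\kappa[I]$ is not identically zero. The relation is an algebraic consequence of the field equations, if any, and their derivatives. It thus holds to first order in $\epsilon$ for $A+\epsilon a$ whenever $a$ obeys the linearized equations.

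The use of eq. (\ref{lin}) is that its coefficients depend only on the $I_j$, whereas its highest-derivative part involves $F$ directly.

\section{Invariants for Solutions of the Yang-Mills Equations}
\label{onshell}

We now prove result (1). From $\cL$ we extract an ordinary differential equation that the field obeys along each null line, and we then recover the field from these equations.

Let $h$ run over a rational basis of the homogeneous harmonic polynomials on Minkowski space, of which $(l+1)^2$ have degree $l$. The quantities
\beq
h(\partial)\,\Box^j\cL \ , \qquad \deg h\le l \ , \quad 0\le j\le2n \ ,
\eeq
number $(2n+1)l^3/3+O(l^2)$. They depend only on $\phi_0,\dots,\phi_{l+4n}$, that is, on $2nl^3/3+O(l^2)$ coordinates. For large $l$ they are algebraically dependent, and (b) gives
\beq
\sum_{h,j}b_{hj}[\cL]\,h(\partial)\Box^j\,\delta\cL=0 \ , \quad
\delta\cL=\langle F^{\mu\nu},D_\mu a_\nu\rangle \ .
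\label{lin1}
\eeq
Let $w$ be the largest value of $\deg h+j$ for which $b_{hj}[\cL]\not\equiv0$.

We test eq. (\ref{lin1}) on variations in the background Lorenz gauge. With $({\cal W}a)_\nu=D^2a_\nu-2[F_{\mu\nu},a^\mu]$, the linearized field equation is ${\cal W}a=D(D\cdot a)$. It follows from
\beq
{\cal W}a=0 \ , \qquad D\cdot a=0 \ .
\label{lorenz}
\eeq
For any complex null $\xi$ and any $\fg$-valued $\alpha_\nu$ with $\xi\cdot\alpha=0$, these equations have a formal solution
\beq
a_\nu=\alpha_\nu\frac{(\xi\cdot x)^{w+1}}{(w+1)!}+O(x^{w+2}) \ .
\label{test}
\eeq
We construct it order by order. Suppose that ${\cal W}a=O(x^{r-1})$ and $D\cdot a=O(x^r)$, as is true of the leading term with $r=w+1$. Let $\sigma_\nu$ and $\tau$ be their parts of degree $r-1$ and $r$. Linearizing the identity $D^\nu D^\mu F_{\mu\nu}=0$ about a solution gives $D\cdot{\cal W}a=D^2(D\cdot a)$, so $\partial\cdot\sigma=\Box\tau$. Choose $v_\nu$ homogeneous of degree $r+1$ with $\partial\cdot v=\tau$. Then $\sigma-\Box v$ is divergence-free. By the Poincar\'e lemma and the surjectivity of $\Box$ on polynomials, it equals $\Box\partial^\mu\chi_{\mu\nu}$ for some homogeneous antisymmetric $\chi$. Subtracting $v_\nu+\partial^\mu\chi_{\mu\nu}$ from $a_\nu$ raises $r$ by one, as required.

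When eq. (\ref{lorenz}) holds, $D^2$ applied to an $l$th covariant derivative of $a$ can be written with at most $l$ derivatives of $a$. One commutes $D^2$ to the right and uses ${\cal W}a=0$. In the Leibniz expansion of $\Box$, therefore, only the cross term raises the order. By induction,
\begin{multline}
\Box^j\delta\cL=2^j\langle D^{\rho_1}\cdots D^{\rho_j}F^{\mu\nu},
D_{\rho_1}\cdots D_{\rho_j}D_\mu a_\nu\rangle \\
+\ \text{terms with at most $j$ derivatives of $a$} \ .
\end{multline}
Now insert eq. (\ref{test}) in eq. (\ref{lin1}) and set $x=0$. Only the terms with $\deg h+j=w$ survive, and we obtain
\beq
\sum_{j=0}^{2n}r_j(\xi)\,\big\langle(\xi\cdot D)^jF^{\mu\nu}\xi_\mu,\alpha_\nu\big\rangle=0 \ ,
\eeq
where
\beq
r_j(\xi)=2^j\sum_{\deg h=w-j}b_{hj}[\cL]\,h(\xi) \ .
\eeq
The polarizations $o^A\tilde\iota^{A'}$ and $\iota^A\tilde o^{A'}$, with $\iota$ and $\tilde\iota$ arbitrary, select $\phi^+_j$ and $\phi^-_j$ respectively. Hence
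\beq
\sum_{j=0}^{2n}r_j(\xi)\,\phi_j=0 \ .
\label{ode}
\eeq
This is a polynomial identity in the coordinates, so it holds at every $x$. Since $\phi_j=(\xi\cdot D)^j\phi_0$, it is the promised equation along null lines, with coefficients built from $\cL$ alone.

Let $A$ and $A'$ be very general solutions with the same $\cL(x)$. A nonzero harmonic polynomial is not divisible by $\xi^2$, so the $r_j$ do not all vanish on the null cone. For fixed nonzero $o$ and $\tilde o$, the entries of the $\phi_j$ are independent linear functions of the coefficients. Thus $\det(\phi_0,\dots,\phi_{2n-1})\not\equiv0$, and it follows that $r_{2n}\not\equiv0$ on the cone.

Solve eq. (\ref{ode}) for $\phi_{2n}$ and apply $\xi\cdot D$ repeatedly. This expresses every $\phi_j$ through $\phi_0,\dots,\phi_{2n-1}$, with the same coefficients for $A$ and $A'$. Consequently the matrix $M=(\phi'_0,\dots,\phi'_{2n-1})(\phi_0,\dots,\phi_{2n-1})^{-1}$ satisfies
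\beq
\phi'_j=M\phi_j \qquad \text{for all } j\ge0 \ .
\label{M}
\eeq
Its entries are rational in $(o,\tilde o)$, with coefficients in the quotient field $\mathbb{K}$ of the power series in $x$.

We claim that $M$ does not depend on $(o,\tilde o)$. The argument is of the Liouville type familiar from twistor descriptions of gauge fields \cite{twistor}. Let $o$ and $\tilde o$ be nonzero spinors over the algebraic closure of $\mathbb{K}$. For fixed spinors, the condition that the $2n\times(2n+2)$ matrix $(\phi_0,\dots,\phi_{2n+1})$ have rank below $2n$ has codimension three in the coefficients. Up to scale the spinors have only two parameters. So the coefficients for which the rank drops anywhere obey a nontrivial polynomial equation over $\Qb$. The coefficients of our $\phi_j(x)$ obey no such equation, because their values at $x=0$ obey none.

It follows that at every such $(o,\tilde o)$ some $2n$ of the $\phi_j$ are independent, and eq. (\ref{M}) shows that $M$ has no pole there. The excluded set, where $o=0$ or $\tilde o=0$, has codimension two. Hence $M$ is a polynomial in $(o,\tilde o)$. The $\phi_j^+$ and $\phi_j^-$ have bidegrees $(j+2,j)$ and $(j,j+2)$. The diagonal $n\times n$ blocks of $M$ therefore have bidegree $(0,0)$, and the off-diagonal blocks have bidegrees $(2,-2)$ and $(-2,2)$ and must vanish. In particular,
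\beq
\phi_j'^{+}=M_+(x)\,\phi_j^+ \ .
\label{Mplus}
\eeq
The matrix $M_+$ is an invertible power series, since for nonzero rational spinors $\phi_0^+,\dots,\phi^+_{n-1}$ form a basis of $\fg$ at $x=0$ for both solutions.

It remains to identify $M_+$. The operator $D'_\mu M_+-M_+D_\mu$ is multiplication by a matrix. By eq. (\ref{Mplus}) for $j$ and $j+1$, its contraction with $\xi^\mu$ annihilates every $\phi^+_j$. These span $\fg$, and null vectors span spacetime, so
\beq
D'_\mu=M_+D_\mu M_+^{-1} \ .
\eeq
Taking repeated commutators gives
\beq
\ad\,G'=M_+(\ad\,G)M_+^{-1} \ ,
\label{adG}
\eeq
where $G$ is any component of $F$ or of its covariant derivatives. Put $G=\phi_j^+$ and use eq. (\ref{Mplus}). We find $[M_+v,M_+u]=M_+[v,u]$ for $v=\phi_j^+$, and hence for all $v$. So $M_+$ is an automorphism of $\fg$, and eq. (\ref{adG}) now says that $G'=M_+G$ for every $G$.

Every automorphism of $sl(N,\CC)$ is a conjugation, possibly composed with $u\to-u^T$. All even local invariants thus agree for $A$ and $A'$ at $x=0$. By (a), $\cL$ reconstructs them, which proves result (1).

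\section{Invariants for Arbitrary Fields for SU(2)}
\label{su2}

We now drop the field equations. An infinitesimal gauge transformation $u$, rotation $\bm\omega$, and boost $\bm\beta$ change the magnetic field by
\beq
\delta B_i=[u,B_i]+(\bm\omega\times{\bf B})_i+(\bm\beta\times{\bf E})_i \ .
\label{dB}
\eeq
For every $N\ge2$, the map $(u,\bm\omega,\bm\beta)\to\delta{\bf B}$ is injective for $F$ in a nonempty Zariski-open set.

One example suffices to show this. Let $t_i\in\fg$, with $[t_i,t_j]=\epsilon_{ijk}t_k$, generate the irreducible $N$-dimensional representation of SU(2). Take $B_i=b_it_i$ with $(b_1,b_2,b_3)=(1,2,3)$, and ${\bf E}=(t_3,t_1,t_2)$. Suppose that $\delta{\bf B}=0$. The $t_i$ components of the $\delta B_i$ give $\bm\beta=0$. The part of $u$ orthogonal to the $t_i$ commutes with them, and so vanishes by Schur's lemma. The remaining equations are $b_iu_k=b_j\omega_k$ for all distinct $i,j,k$, and these force $u=0$ and $\bm\omega=0$.

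For SU(2), eq. (\ref{dB}) is a map between spaces of dimension nine, so it is invertible on this open set. Let $A$ be a real analytic potential in the temporal gauge, with $F(0)$ in the set. By the inverse function theorem, for small $x$ the orbit of $F(x)$ contains a graph ${\bf E}=\bm\Psi(x,{\bf B})$, where $\bm\Psi$ is analytic for ${\bf B}$ near ${\bf B}(0)$. The system
\beq
-\partial_t{\bf A}'=\bm\Psi\big(x,{\bf B}[{\bf A}']\big)
\label{ck}
\eeq
is of Cauchy-Kovalevskaya form. It has a local solution for any analytic initial data with ${\bf B}'(0)$ near ${\bf B}(0)$. Each solution has the same value of every scalar as $A$, at every point near the origin.

The initial data can be chosen to change the gauge-invariant quantity $P=\sum_i\langle B_i,B_i\rangle$ at the origin. If eq. (\ref{rec}) held for this $P$, an $A$ with $Q_0\ne0$ at the origin would give a contradiction. This proves the SU(2) part of result (2).

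\section{Invariants for Arbitrary Fields in SU(3)$_c$ and SU($N$)}
\label{su3}

Let $N\ge3$, so that $n\ge8$. By the injectivity of eq. (\ref{dB}), $O_F$ contains no nonzero purely electric variation when $F$ is in general position. By eq. (\ref{ker}) we can then choose $I_1,\dots,I_{3n}$ among the $J_k$ so that
\beq
\det\big(\partial I_i/\partial E^a_k\big)\not\equiv0 \ .
\label{jac}
\eeq
Any such choice will do. We add one further scalar,
\beq
I_0=\ell_0+\sum_{i=1}^{3n}\ell_iI_i \ , \qquad
\ell_i=c_{i0}+\sum_{k=1}^sc_{ik}J_k \ ,
\label{I0}
\eeq
where the real constants $c_{ik}$ are algebraically independent, as almost all choices are. We will show that $I_0,\dots,I_{3n}$ reconstruct every local invariant.

For a nonzero covector $\xi$, let $S_\xi\subset V$ be the $3n$-dimensional space of the forms $\xi\wedge\alpha$. Call $\xi$ {\it admissible} for $F$ if $dI_1,\dots,dI_{3n}$ are independent on $S_\xi$. Equation (\ref{jac}) says that $dt$ is admissible for some $F$. By Lorentz invariance, every rational timelike $\xi$ is admissible for $F=F(0)$ when the potential is very general. For admissible $\xi$, define $\nu(F,\xi)\in\CC^{3n}$ by
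\beq
dI_0=\sum_{i=1}^{3n}\nu_i(F,\xi)\,dI_i \qquad \text{on } S_\xi \ .
\label{nu}
\eeq

Suppose that the derivatives of some of the $I_i$ are algebraically dependent, and let $w$ be the highest order of derivative with a nonzero coefficient in eq. (\ref{lin}). The variation $a=\alpha(\xi\cdot x)^{w+1}/(w+1)!$ is now allowed for all $\xi$ and $\alpha$. At $x=0$ it gives
\beq
\sum_i\rho_i(\xi)\,dI_i=0 \qquad \text{on } S_\xi \ .
\label{rho}
\eeq
The $\rho_i$ are polynomials in $\xi$ whose coefficients depend only on the scalars and their derivatives. They are not all zero for a very general potential.

This yields the lower bound in result (2). Since admissible covectors are dense, eq. (\ref{rho}) cannot hold for $I_1,\dots,I_{3n}$ alone. All their derivatives are therefore algebraically independent. If $m$ scalars reconstruct them using at most $r$ derivatives, differentiation and counting give
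\beq
3n\binom{l+4}{4}\le m\binom{l+r+4}{4}
\eeq
for every $l$. Hence $m\ge3n=3N^2-3$.

Once $I_0$ is included, a dependence must occur. There are $(3n+1)\binom{l+4}{4}$ derivatives of order at most $l$, and in the temporal gauge they depend on $3n\binom{l+5}{4}$ Taylor coefficients. The first number is larger for $l\ge12n$. So eq. (\ref{rho}) holds with $\rho_0\not\equiv0$, and $\nu_i=-\rho_i/\rho_0$ as rational functions of $\xi$.

Let $A$ and $A'$ be very general potentials with the same $I_0(x),\dots,I_{3n}(x)$, and let $F$ and $F'$ be their field strengths at the origin. For each rational timelike $\xi$ we have shown that
\beq
I_i(F')=I_i(F) \ \ (0\le i\le3n) \ , \quad \nu(F',\xi)=\nu(F,\xi) \ .
\label{match}
\eeq
We deduce that $F'$ is a gauge transform of $F$ by two dimension counts of the kind used in generic projection arguments. Both have the following form. With $F$ fixed, each unwanted alternative imposes more independent linear conditions on $c=(c_{ik})$ than there are parameters in the family of alternatives. The $c$ that allow any alternative then lie in a proper algebraic subset defined over $\Qb(F)$. Our $c$ is algebraically independent over $\Qb(F)$, so it avoids this subset.

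First suppose that $J(F')\ne J(F)$. The points $F'$ for which $\xi$ is admissible and $I_i(F')=I_i(F)$ for $i\ge1$ form a variety of dimension $3n$, which does not depend on $c$. The other equations in (\ref{match}) are $3n+1$ linear conditions on $c$. To see that they are independent, take an affine function $\ell$ of the $J_k$ with $\ell(F)=1$ and $\ell(F')=0$. The choice $I_0=\ell\,(I_i-I_i(F))$ gives $I_0(F)=I_0(F')$ and makes $\nu(F,\xi)-\nu(F',\xi)$ the $i$th unit vector. The choice $I_0=\ell$ gives $I_0(F)-I_0(F')=1$. Since $3n+1>3n$, this case is excluded.

By eq. (\ref{sep}), $F'$ is thus a gauge transform of ${\cal U}F$ for some complex proper Lorentz transformation ${\cal U}$. The covector $\eta={\cal U}^{-1}\xi$ is admissible for $F$, and $\nu(F,\eta)=\nu(F',\xi)=\nu(F,\xi)$. Suppose that $\eta$ is not parallel to $\xi$, and put $W=S_\xi+S_\eta+O_F$. By eq. (\ref{nu}), $dI_0$ lies in the span of $dI_1,\dots,dI_{3n}$ as a linear form on $W/O_F$.

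The space $S_\xi+S_\eta$ has dimension $5n$ and is the kernel of the map $f\to\xi\wedge\eta\wedge f$ from $V$ to $\fg$. The image of $O_F$ contains $[\fg,v]$, where $v=\xi\wedge\eta\wedge F$. This $v$ is nonzero because $F$ is regular. The dimension of $[\fg,v]$ is the rank of the nonzero antisymmetric form $\langle v,[\,\cdot\,,\cdot\,]\rangle$, so it is at least two. Therefore
\beq
\dim W/O_F\ge5n+2-(n+6)\ge3n+4 \ .
\eeq
By eq. (\ref{ker}), varying $\ell_0$ makes $dI_0$ an arbitrary linear form on $W/O_F$. So each $\eta$ imposes at least four conditions on $c$, while the direction of $\eta$ has three parameters. This case is also excluded. Every rational timelike covector is then an eigenvector of ${\cal U}$, so ${\cal U}=\pm1$ and ${\cal U}F=F$.

By (a), the $I_i$ reconstruct the trace of every product of the $F_{\mu\nu}$. These traces therefore agree for $A$ and $A'$ as series in $x$. Since $F(0)$ is regular, some $N^2$ products form a basis of all $N\times N$ matrices. The expansion of any other product in this basis is fixed by traces. Replacing $F(x)$ by $F'(x)$ thus defines an automorphism of the matrix algebra over the power series. By the Skolem-Noether theorem for local rings it is a conjugation, so after a formal gauge transformation $F'(x)=F(x)$.

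The last step is the known generic recovery of $A$ from $F$ \cite{halpern,ms}. The two Bianchi identities give
\beq
[(A'-A)\wedge F]=0 \ .
\eeq
The map $\alpha\to[\alpha\wedge F]$ is invertible for very general $F$, as one example shows. If $F$ is self-dual with components $t_i$, the map is proportional to two copies of the spin-orbit coupling of spin $1/2$ to the spins $l=1,\dots,N-1$ contained in $\fg$. The eigenvalues of this coupling, $l$ and $-l-1$, are nonzero. Hence $A'=A$, and all local invariants agree. A second use of (a) completes the proof of result (2).

For color SU(3), the scalars $I_0,\dots,I_{24}$ thus determine a generic gluon field throughout a region, although 34 independent scalars exist at a single point.

\section{Some Further Remarks}

The proof of result (1) applies also to the topological charge density. Replacing $\cL$ by $\frac14\langle F_{\mu\nu},F^{\mu\nu}\cos\theta+\tilde F^{\mu\nu}\sin\theta\rangle$ multiplies the two polarizations by $e^{\pm i\theta}$, and eq. (\ref{ode}) follows as before. The proof also holds for any compact semisimple gauge algebra, with the even invariants replaced by the polynomials invariant under all of its automorphisms.

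For $N\ge3$, one more scalar removes the ambiguity of charge conjugation. A nonzero odd scalar $I_-$ exists, since by result (2) the scalars reconstruct the odd invariant $\Tr F_{01}^3$. If $P$ is odd, then $PI_-$ is even. Hence $\cL$ and $I_-$ together reconstruct every local invariant of a solution. For SU(2), charge conjugation is itself a gauge transformation.

The product $\sum_aD_R(T^a)F^a_{\mu\nu}$ studied in Ref. \cite{ns} can be viewed as one matrix in its color and Lorentz indices. Its characteristic polynomial is gauge and Lorentz invariant. It is also even, because charge conjugation takes the matrix to one similar to its transpose. On solutions, $\cL$ therefore reconstructs this polynomial for every representation $R$. The same is true of each component of the stress tensor.

Some genericity assumption is necessary. A plane wave in a U(1) subgroup solves the field equations and has the same scalars as the vacuum. Our results make no claim about special configurations such as abelian or self-dual fields.

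\section{Discussion and Conclusion}

We have shown that one scalar function, the action density, characterizes a generic solution of classical SU($N$) gauge theory up to gauge transformations and charge conjugation. Without the field equations, $3N^2-2$ scalars suffice for $N\ge3$, while for SU(2) all scalars together do not.

Two questions remain open. The proofs establish that the polynomials in eq. (\ref{rec}) exist, but they do not give them in closed form or describe the exceptional fields explicitly. Also, for arbitrary fields the minimal number of scalars is either $3N^2-3$ or $3N^2-2$, which is 24 or 25 for SU(3). A set of $3N^2-3$ scalars obeying eq. (\ref{jac}) always fails, because its level sets are graphs ${\bf E}=\bm\Psi(x,{\bf B})$ and eq. (\ref{ck}) applies. We have not excluded a set of that size whose Jacobian vanishes identically.

\end{document}
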